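# When can a millicharged electroweak multiplet emit an observable γ-ray line?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known cosmic-ray bounds on a γ-ray line from dark matter (DM) decay hold for one effective operator at a time, of dimension at most six. Working at leading order, we remove both restrictions. We first bound the line-to-continuum ratio for any DM spin, any $SU(2)_L$ multiplet and any combination of operators. The bound is optimal for heavy DM. It equals the known single-operator maximum for vanishing hypercharge, and exceeds it otherwise. We then consider a line induced by a millicharge, with the DM and its daughter in multiplets of isospin $T$ and $T'$. A sum rule shows that the ratio is suppressed by the millicharge squared, whatever the interferences, unless the scalars in an operator carry a total isospin of at least $T+T'$. This threshold is attained. For fermions and the Higgs doublet it corresponds to dimension $5+2(T+T')$.

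## I. Introduction

A γ-ray line would be among the cleanest signs that DM is a particle. If it comes from a decay above the electroweak scale, gauge invariance ties it to the emission of $Z$ and $W$ bosons, and hence to a continuum of cosmic rays (CR). Limits on this continuum then limit the line.

For neutral DM of spin at most one, Ref. [1] listed the radiative operators up to dimension six. It found that no single one exceeds

$$\frac{n_\gamma}{n_{CR}}=\frac{\cot^2\theta_W}{n_{CR/Z}},\tag{1}$$

where $n_{CR/Z}$ is the number of cosmic rays per $Z$ boson. El Aisati, Hambye and Scarnà [2] treated millicharged DM, for which the photon comes from a covariant derivative. Their four fermion operators, taken individually and at the two-body level, reach Eq. (1) when the derivatives act on a Standard Model (SM) singlet. Otherwise the ratio is suppressed by the millicharge squared, and the line is unobservable. This concerns in particular the millicharged multiplets later proposed as DM in Ref. [4], once they have a lighter partner.

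Less is known about sums of operators. Ref. [3] added three-body decays for the $\gamma\nu$ channel and remarked that interferences matter only if tuned. Ref. [5] optimized over the two dimension-five couplings of a singlet scalar, and Ref. [6] noted that the photon and $Z$ form factors of a multiplet can be decorrelated. We know of no bound covering arbitrary combinations, dimensions and multiplets. The question is a real one: we will find that two operators of Ref. [2], with coefficients $2$ and $-1$, can cancel all unsuppressed two-body $W$ and $Z$ emission.

In the following we first derive the general replacement of Eq. (1), which is Eq. (7). We then prove the millicharge suppression for arbitrary combinations below an isospin threshold, Eq. (13), and show that it fails at the threshold. The first argument adapts the method of isospin inequalities for inclusive pion production [7]. That commutators of covariant derivatives can reproduce explicit field strengths is discussed in Ref. [8], and the use of Higgs fields to form gauge singlets is familiar from Ref. [9].

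## II. Framework

### A. Fields and charges

The DM particle $\chi_0$, of mass $M$, is the $T_3=t$ component of a multiplet $\chi$ of isospin $T$. Its electric charge is $e\delta$, so that $Y/2=\delta-t$. We write $\chi_q$ for the component with $T_3=t+q$, whose charge is $e(q+\delta)$. A lighter multiplet $\psi$ with the same millicharge has labels $T'$, $t'$ and components $\psi_q$.

A shift of the hypercharge describes the photon and $Z$ couplings in the three frameworks of Ref. [2]: a postulated millicharge, kinetic mixing, and the Stueckelberg mechanism with $M_{Z'}\gg M_Z$. Decays into the hidden gauge boson can only add cosmic rays, and we do not count them.

The operators may contain light scalar multiplets $\phi$ with electrically neutral vevs. We call $v$ the length of the vev in canonical real components, so that $v=246$ GeV for the Higgs doublet $H$. We also define $s=\sin\theta_W$, $c=\cos\theta_W$ and

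$$\rho=\frac{t^2}{T(T+1)-t^2},\qquad \rho=0\ \text{ for } T=0.\tag{2}$$

### B. Approximation and yields

We work at tree level and to first order in the decay operators. Using equations of motion and integration by parts, these are put in a non-redundant basis in which commutators of covariant derivatives are written as field strengths. The gauge couplings that come with them are absorbed in the coefficients. Terms that would mix $\chi$ with a lighter field are traded, by the two equations of motion, for terms containing $D_\mu\phi$ or a field strength.

We then keep the contact amplitudes and neglect the renormalizable couplings. Multiplets are thus degenerate and unmixed, the SM bosons are massless, and longitudinal bosons count as scalars. The ratio $v/M$ is kept to all orders. This is the approximation used for three-body decays in Ref. [3], and it requires $M\gg M_Z$. All the inequalities below are exact within it.

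Let $\Gamma_\gamma$, $\Gamma_Z$ and $\Gamma_W$ be the production rates of transverse bosons, summed over all final states and counted with multiplicity. $\Gamma_W$ includes both charges. Let $\Gamma_{\rm line}\le\Gamma_\gamma$ be the two-body part of $\Gamma_\gamma$. Since the other decay products can only add cosmic rays,

$$\frac{n_\gamma}{n_{CR}}\le\frac{\Gamma_{\rm line}}{n_{CR/Z}\,\Gamma_Z+n_{CR/W}\,\Gamma_W}.\tag{3}$$

Here $n_{CR/V}$ is the total number of antiprotons, or of continuum photons, per boson.

### C. Effect of the scalar vevs

Let $\Gamma^0_V$ be the rates obtained with the same Wilson coefficients but with the vevs set to zero. We prove in the Appendix that, for any initial component of $\chi$,

$$\Gamma_{\rm line}\le F_a\,\Gamma^0_\gamma,\qquad \Gamma^0_V\le F_b\,\Gamma_V,\tag{4}$$

where $F_a$ and $F_b$ **do not depend on the Wilson coefficients**. Only the product $F=F_aF_b$ will be needed. There are three cases.

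- *No scalar with a vev in the operators.* Then $F=1$.

- *Arbitrary operators of dimension at most $d$, with at most $n$ scalars.* Then
$$F=\Big(\sum_{r=0}^n\frac{\eta^r}{r!}\Big)^4,\qquad \eta=k_d\,\frac vM.\tag{5}$$
The number $k_d$ is finite and depends only on $d$ and on the spins and mass ratios of the fields. In particular, $F\to1$ for heavy DM.

- *Dipole operators.* These are fermion operators whose field-strength part is $\bar\psi\sigma^{\mu\nu}C_V(\phi)\chi F^V_{\mu\nu}$, with $C_V$ a polynomial and $m_\psi\ll M$. They include every operator built from $\bar\psi$, $\chi$, scalars and two covariant derivatives. Here $k_d=4\pi\sqrt{n(n+1)(n+3)}$. If all the operators contain exactly $n$ scalars, one can take instead
$$F=\frac{(n+1)\,(n+3)!}{6}\Big(\frac{4\pi v}{M}\Big)^{2n}.\tag{6}$$

## III. Constraint on an arbitrary combination of operators

For neutral or millicharged DM of any spin, and for any combination of operators,

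$$\boxed{\ \frac{n_\gamma}{n_{CR}}\le F\left[\frac{\cot^2\theta_W}{n_{CR/Z}}+\frac{\rho}{\sin^2\theta_W\;n_{CR/W}}\right].}\tag{7}$$

This follows from Eqs. (3) and (4) and the Cauchy–Schwarz inequality, once we show that

$$\sqrt{\Gamma^0_\gamma}\le\frac cs\sqrt{\Gamma^0_Z}+\frac{\sqrt\rho}{s}\sqrt{\Gamma^0_W}.\tag{8}$$

### A. Derivation

Set the vevs to zero and let $u$ be the isospin state of the decaying particle. Act on its final state with the annihilation operator of a $B$ or of a $W^a$ boson, and call the results $b(u)$ and $w_a(u)$. We regard them as vectors in one Hilbert space, labelled by the DM spin, the momentum and helicity of the removed boson, and the state of all remaining particles. $SU(2)_L$ acts unitarily on the remaining particles. With

$$\gamma=c\,b+s\,w_3,\qquad z=-s\,b+c\,w_3,$$

the rates are $\Gamma^0_\gamma=\|\gamma\|^2$, $\Gamma^0_Z=\|z\|^2$ and $\Gamma^0_W=\|w_1\|^2+\|w_2\|^2$.

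Let $P$ project on the states in which the remaining particles have total isospin $T$. Since $B$ is a singlet, $Pb=b$. For $T>0$, isospin $T$ occurs exactly once in $1\otimes T$. The Wigner–Eckart theorem then gives $Pw_a(u)=U\,T_au$, where $U$ commutes with $SU(2)_L$. By Schur's lemma, $U^\dagger U=\lambda\mathbb 1$. For the DM component this implies

$$\|Pw_3\|^2=\lambda t^2,\qquad \|Pw_1\|^2+\|Pw_2\|^2=\lambda\,[T(T+1)-t^2],$$

so that $\|Pw_3\|^2\le\rho\,\Gamma^0_W$. For $T=0$ one has $Pw_a=0$, and the same inequality holds.

We now use $\gamma=-(c/s)z+w_3/s$ on the range of $P$. On its complement $b$ vanishes, so that $\gamma=(s/c)z$ there. Altogether,

$$\gamma=-\frac cs\,Pz+\frac sc\,(1-P)z+\frac1s\,Pw_3.\tag{9}$$

The first two terms are orthogonal and $s<c$, so their sum has norm at most $(c/s)\|z\|$. The triangle inequality gives Eq. (8).

### B. Saturation

Take fermions $\psi$ and $\chi$ in the same representation, with the dimension-five interaction $\bar\psi\sigma^{\mu\nu}(xB_{\mu\nu}+yT^aW^a_{\mu\nu})\chi$. Then $F=1$ and

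$$\Gamma_{\rm line}:\Gamma_Z:\Gamma_W=(cx+syt)^2:(sx-cyt)^2:y^2[T(T+1)-t^2].$$

Eq. (8) is an equality whenever $sx\ge cyt\ge0$. For $t\ne0$ this range covers every value of $\Gamma_Z/\Gamma_W$, including the one that saturates the Cauchy–Schwarz step. For $t=0$ one takes $y=0$. The bracket in Eq. (7) therefore cannot be lowered for any multiplet.

For heavy hyperchargeless DM, Eq. (1) thus holds for all combinations of operators. With hypercharge it can be exceeded. For equal yields per boson and $s^2=0.231$, the maximum number of line photons per massive boson rises from $3.3$ to $5.5$ for a doublet, and to $7.7$ for a triplet with $|t|=1$.

## IV. Constraints on the millicharged operators

We call *millicharged operator* a gauge-invariant product of $\bar\psi$, $\chi$ and scalars, with any number of covariant derivatives and no explicit field strength. This extends the fermion list of Ref. [2] to all dimensions. We denote by $j$ the sum of the isospins of its scalars, so that $j=n/2$ for $n$ Higgs fields.

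### A. A sum rule for the radiative amplitudes

Let $A_q$ be the amplitude for $\chi_q\to\psi_q\gamma$ at fixed helicities. Suppose that all the operators contributing to these amplitudes are millicharged operators with $j<T+T'$. Then

$$\sum_q(-1)^q\,\kappa_q\,\frac{A_q}{q+\delta}=0,\qquad \kappa_q=\left[\binom{2T}{T+t+q}\binom{2T'}{T'+t'+q}\right]^{1/2},\tag{10}$$

where $q$ runs over the charges common to the two multiplets.

By linearity it is enough to check this for one operator. To compute $A_q$ we set the scalars to their vevs and keep only the photon field. The vevs are neutral, so $D_\mu\phi=0$. On $\chi_q$ and $\psi_q$, in the operator as in the kinetic terms, $D_\mu=\partial_\mu+ie(q+\delta)A_\mu$. The amplitude linear in the photon field is therefore

$$A_q=e\,(q+\delta)\,\mathcal M\,\langle\psi_q|C|\chi_q\rangle.\tag{11}$$

Here $\mathcal M$ is a kinematic factor independent of $q$, and $C$ is the invariant isospin tensor of the operator contracted with the vevs.

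The matrices from the $\chi$ multiplet to the $\psi$ multiplet decompose into tensors of rank $|T-T'|,\dots,T+T'$. Different ranks are orthogonal for the trace product. The matrix $C$ is built covariantly from scalars whose isospins add up to $j$, so it contains only ranks up to $j$. It is therefore orthogonal to the tensor of rank $T+T'$ and weight $t'-t$. The entries of that tensor, between $T_3=m$ and $T_3=m'=m+t'-t$, are the Clebsch–Gordan coefficients

$$(-1)^{T-m}\langle T'm';T,-m\,|\,T+T',t'-t\rangle=(-1)^{T-m}\left[\frac{\binom{2T'}{T'+m'}\binom{2T}{T-m}}{\binom{2T+2T'}{T+T'+t'-t}}\right]^{1/2}.$$

For $m=t+q$ they are proportional to $(-1)^q\kappa_q$. Together with Eq. (11), this proves Eq. (10).

The coefficient $\kappa_0$ never vanishes. Solving for $A_0$, applying the Cauchy–Schwarz inequality and summing over helicities gives

$$\Gamma_{\rm line}\le\delta^2K\sum_{q\ne0}\Gamma(\chi_q\to\psi_q\gamma),\qquad K=\sum_{q\ne0}\frac{\kappa_q^2}{\kappa_0^2\,(q+\delta)^2},\tag{12}$$

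where in this section $\Gamma_{\rm line}=\Gamma(\chi_0\to\psi_0\gamma)$. If $|t|,|t'|\le1/2$, both binomials are largest at $q=0$. In that case $K\le\pi^2/3+O(\delta^2)$, however large the multiplets are.

### B. Below the threshold

Under the same assumption, $j<T+T'$, the decay of the DM particle obeys

$$\boxed{\ \frac{\Gamma_{\rm line}}{\Gamma_Z+\Gamma_W}\le\delta^2\,G\,F,\qquad G=K\,(2T+1)(1+\rho)\cot^2\theta_W.}\tag{13}$$

To prove this we must relate the decays of the charged partners in Eq. (12) to those of $\chi_0$. By Eq. (4), their sum is at most $F_a\sum_u\|\gamma(u)\|^2$, where $u$ runs over the whole multiplet.

At zero vev, $\Gamma_B=\|b(u)\|^2$ and $\Gamma_L=\sum_a\|w_a(u)\|^2$ do not depend on $u$. Invariance also gives $\mathrm{Tr}\,b^\dagger w_a=0$ and $\mathrm{Tr}\,w_a^\dagger w_{a'}\propto\delta_{aa'}$. Hence

$$\sum_u\|\gamma(u)\|^2=(2T+1)\Big(c^2\Gamma_B+\frac{s^2}{3}\Gamma_L\Big)\le(2T+1)\,c^2\,(\Gamma_B+\Gamma_L).$$

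We evaluate the last factor on the DM component. Eq. (8) gives $\Gamma^0_\gamma\le s^{-2}(c^2+\rho)(\Gamma^0_Z+\Gamma^0_W)$, so that

$$\Gamma_B+\Gamma_L=\Gamma^0_\gamma+\Gamma^0_Z+\Gamma^0_W\le\frac{1+\rho}{s^2}\,(\Gamma^0_Z+\Gamma^0_W)\le\frac{1+\rho}{s^2}\,F_b\,(\Gamma_Z+\Gamma_W).$$

Combining these inequalities with Eq. (12) gives Eq. (13).

Consider fermions, with $H$ as the only scalar. An operator with at most one derivative reduces, at constant $H$, to a mass mixing and gives no radiative decay. A contributing operator therefore has dimension at least $5+2j$. Eq. (13) then covers **every combination of millicharged operators of dimension below**

$$d_*=5+2(T+T').\tag{14}$$

### C. At the threshold

Write $\chi$ as a symmetric tensor with $2T$ doublet indices. Contract $T+t$ of them with $\tilde H^\dagger$ and $T-t$ with $H^\dagger$, where $\tilde H=i\sigma_2H^*$. The result $S_\chi$ is an $SU(2)_L$ singlet with $Y/2=\delta$. In the vacuum it is a nonzero multiple of $v^{2T}\chi_0$. Defining $S_\psi$ in the same way, we obtain a millicharged operator of dimension $d_*$,

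$$\mathcal O_*=\bar S_\psi\,\sigma^{\mu\nu}D_\mu D_\nu S_\chi=\frac i2\,g_Y\,\delta\;\bar S_\psi\sigma^{\mu\nu}S_\chi\,B_{\mu\nu}.\tag{15}$$

Its two-body decays give exactly Eq. (1). All its amplitudes with SM gauge bosons are proportional to $\delta$, so the full ratio $n_\gamma/n_{CR}$ does not depend on $\delta$. No bound of the form (13) can therefore hold at $j=T+T'$, and the threshold is exact for every pair of multiplets.

For two doublets, for instance, $\mathcal O_*\propto(\bar\psi H)\sigma^{\mu\nu}(H^\dagger\chi)B_{\mu\nu}$. Eq. (19) of the Appendix gives for the line a branching fraction

$$\frac{c^2}{1+\frac34\xi+\frac1{15}\xi^2},\qquad \xi=\Big(\frac{M}{4\pi v}\Big)^2,$$

which is $0.71$ at $M=1$ TeV. This assumes that the hidden gauge boson is absent or heavier than $M$. Otherwise the additional constraints of Ref. [2] on its emission apply.

### D. Linear combinations at dimension six

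With one Higgs field we can do better than Eq. (13). Let $\Phi$ be $H$ or $\tilde H$, as fixed by hypercharge, and let $\bar\psi C_i\chi\Phi^i$ be the unique invariant. Define

$$\mathcal O_\psi=\bar\psi\sigma^{\mu\nu}D_\mu D_\nu(C_i\chi\Phi^i),\qquad \mathcal O_\chi=\bar\psi\sigma^{\mu\nu}C_i\,(D_\mu D_\nu\chi)\,\Phi^i.$$

Up to a sign and an integration by parts, these are two of the operators of Ref. [2]. A commutator acting on $\Phi$ gives their difference. For each chirality, the most general dipole that produces a line is thus proportional to $(1-\beta)\mathcal O_\psi+\beta\mathcal O_\chi$. The $W^a$ boson couples through

$$g\,\big[(1-\beta)\,T'^aC_i+\beta\,C_iT^a\big]\Phi^i.\tag{16}$$

**Two-body decays alone give no suppression.** Take a doublet with $t=1/2$, a triplet with $t'=1$, and $\beta=2$. In the vacuum, $C|\tfrac12\rangle=\sqrt2\,|1\rangle$ and $C|{-\tfrac12}\rangle=|0\rangle$, up to normalization. The raising operator annihilates both $\chi_0$ and $\psi_0$. The lowering operator gives

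$$(-T'^-C+2CT^-)|\tfrac12\rangle=(-2+2)|0\rangle=0.$$

The $Z$ coupling is proportional to $-(1-s^2\delta)+2(\tfrac12-s^2\delta)=-s^2\delta$. Hence $2\mathcal O_\chi-\mathcal O_\psi$ reaches Eq. (1) at the two-body level, although neither field is a singlet.

**Three-body decays restore the suppression.** Let $\sum_iC_i^\dagger C_i=N\mathbb 1$, and regard $T'^aC_iu$ and $C_iT^au$ as two vectors with indices $(a,i)$. Their squared norms are $NT'(T'+1)$ and $NT(T+1)$. Since $C_i$ is a tensor of rank $1/2$, their difference has squared norm $3N/4$ and their scalar product is real.

The minimum over $\beta$ of the squared norm of the bracket in Eq. (16) is then the squared height of this triangle. With $T_<=\min(T,T')$ and $|T-T'|=1/2$, it equals $NT_<(2T_<+3)/3$.

The line amplitude is at most $e|\delta|\sqrt N\,v/\sqrt2$, and by Eq. (19) one extra scalar carries the weight $M^2/128\pi^2$. The three-body width $\Gamma_3$ therefore satisfies, for $T_<\ge1/2$,

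$$\frac{\Gamma_{\rm line}}{\Gamma_3}\le\frac{192\pi^2s^2}{T_<(2T_<+3)}\,\frac{v^2}{M^2}\,\delta^2<14\,\delta^2\Big(\frac{\rm TeV}{M}\Big)^2.\tag{17}$$

Every such decay contains an $h$, a $Z_L$ or a $W_L$, and so produces cosmic rays.

### E. Results

The table gives the threshold and the constants of Eq. (13) for $\delta\to0$.

| DM $(T,t)$ | Daughter $(T',t')$ | $d_*$ | $K$ | $G$ |
|---|---|---|---|---|
| $(\frac12,\frac12)$ | $(\frac12,\frac12)$ | 7 | 1 | 10 |
| $(\frac12,\frac12)$ | $(1,1)$ | 8 | 2 | 20 |
| $(1,0)$ | $(\frac12,\frac12)$ | 8 | 1/2 | 5 |
| $(1,0)$ | $(1,0)$ | 9 | 1/2 | 5 |
| $(2,0)$ | $(\frac12,\frac12)$ | 10 | 2/3 | 11 |
| $(2,0)$ | $(2,0)$ | 13 | 65/72 | 15 |

As benchmarks we take thermal masses found in Ref. [4]: 2.0 TeV for a Dirac triplet and 6.55 TeV for a Dirac quintuplet. Let each decay to a light copy of itself through any combination of dipole operators of a common dimension below $d_*$. Eqs. (6) and (13) bound $\Gamma_{\rm line}/(\Gamma_Z+\Gamma_W)$ by about $1.7\times10^3\,\delta^2$ and $8\times10^2\,\delta^2$ respectively.

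With the CMB limit used in Ref. [2], $\delta^2\lesssim2.6\times10^{-10}\,M/{\rm TeV}$, both numbers are about $10^{-6}$. Where the direct detection limit of Ref. [4] applies, $|\delta|\lesssim7.6\times10^{-10}(M/{\rm TeV})^{1/2}$, both are at most $3\times10^{-15}$. The corresponding number for Eq. (1) is $3.3$.

The constant in Eq. (13) is not optimal. Moreover, $F$ grows quickly with the number of scalars when $M\ll4\pi v$. The $\delta^2$ scaling still holds there, but the numerical bound can become weak.

## V. What about neutrinos, other spins and loops?

If the daughter is a neutrino, $T'=1/2$ and $d_*=6+2T$. For singlet DM the threshold lies at dimension six, which recovers the exceptional $\gamma\nu$ operator pointed out in Ref. [3]. Eq. (14) shows that no other DM multiplet admits such an exception at dimension six with the Higgs doublet, and gives the dimension at which each one does.

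Spin was not used in deriving Eqs. (7), (10) and (13). Eq. (7) therefore covers the scalar and vector operators of Refs. [1, 2], as well as higher spins. Eqs. (10) and (13) hold for any spin, provided the photon enters only through covariant derivatives. Operators with an explicit field strength, including a hidden one, are subject to Eq. (7) alone.

As in Ref. [2], the class of millicharged operators is defined at tree level. Such a class is not preserved by renormalization [8]. Loops with a $W$ can generate a line that survives at $\delta=0$. That line is not induced by the millicharge, and Eq. (13) does not bound it. We have also not treated DM that is a sizeable mixture of different multiplets.

## VI. Summary

At leading order, the bound on a γ-ray line from its associated cosmic rays does not require a single operator to dominate. Eq. (7) holds for any spin, multiplet and combination of operators, and it is optimal for heavy DM. It extends the earlier maximum to all combinations for hyperchargeless DM, and replaces it by a larger value otherwise.

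For a line induced by a millicharge, the singlet criterion of Ref. [2] is the lowest case of an isospin threshold. If the scalars carry a total isospin below $T+T'$, no choice of coefficients removes the suppression by the millicharge squared, even when the two-body $W$ and $Z$ channels cancel. At $T+T'$ the suppression can be absent for every pair of multiplets. For fermions coupled to the Higgs doublet, this first happens at dimension $5+2(T+T')$.

## Appendix: Dependence of the rates on the vevs

### 1. General operators

Let $\mathcal E$ be the space of contact decay amplitudes with at least one gauge boson and at least two final particles, generated by operators of dimension at most $d$ with at most $n$ scalars. No isospin condition is imposed. This space is finite-dimensional. We identify amplitudes that agree on physical phase space, so that the decay rate is a squared norm on $\mathcal E$.

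Define a linear map $\Delta$ on $\mathcal E$ by sending the momentum of one scalar to zero and contracting its index with the vev. On two-body amplitudes we set $\Delta=0$. The map is well defined, because contact amplitudes are continuous and zero momentum lies on the boundary of the phase space of a massless scalar. It satisfies $\Delta^{n+1}=0$. It is linear in the vev, so dimensional analysis gives $\|\Delta\|\le\eta=k_dv/M$.

Taylor expanding the operators around the vev shows that the amplitudes with and without vevs are related by

$$\mathcal A=e^{\Delta}\mathcal A^0,\qquad \mathcal A^0=e^{-\Delta}\mathcal A.\tag{18}$$

Let $N_V$ count the transverse bosons of type $V$, so that $\Gamma_V=\|N_V^{1/2}\mathcal A\|^2$. This operator preserves $\mathcal E$. It commutes with $\Delta$, which acts only on scalars. Since $\|e^{\pm\Delta}\|\le E\equiv\sum_{r\le n}\eta^r/r!$, we obtain

$$E^{-2}\,\Gamma^0_V\le\Gamma_V\le E^2\,\Gamma^0_V.$$

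This proves Eqs. (4) and (5).

### 2. Dipole operators

Consider $\chi(P)\to\psi(p)+V(\ell)+k$ scalars. The two chiralities do not interfere, and the spin-summed squared amplitude is proportional to $(2P\cdot\ell)(2p\cdot\ell)$.

In massless $(k+2)$-body phase space, $x=2P\cdot\ell/M^2$ has a density proportional to $x(1-x)^{k-1}$. This gives $\langle x^2\rangle=6/[(k+2)(k+3)]$, which also holds for $k=0$. At fixed $\ell$, permutation symmetry of the other $k+1$ momenta gives $\langle2p\cdot\ell\rangle=M^2x/(k+1)$. The phase-space volume relative to the two-body one is $(M/4\pi)^{2k}/[k!\,(k+1)!]$ [10]. Multiplying these factors,

$$\Gamma_V\propto\sum_k\frac{p_k}{k!}\sum_{\alpha_1\dots\alpha_k}\big\|\partial_{\alpha_1}\!\cdots\partial_{\alpha_k}C_V\,u\big\|^2,\qquad p_k=\frac{6\,(M/4\pi)^{2k}}{(k+1)!\,(k+3)!},\tag{19}$$

where the derivatives are taken with respect to the real scalar components, at the vev.

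Contracting one index with the vev multiplies the squared norm of a tensor by at most $v^2$. On amplitudes with $k$ scalars, $\Delta$ therefore has squared norm at most

$$\eta_k^2=v^2\,\frac{k\,p_{k-1}}{p_k}=k(k+1)(k+3)\Big(\frac{4\pi v}{M}\Big)^2.$$

Different values of $k$ are orthogonal, so $\|\Delta\|\le\eta_n$. This is the value of $k_d$ quoted in Sec. II C.

Finally, suppose that every operator has exactly $n$ scalars. The $n$-scalar amplitude is then unchanged by the vev, so $F_b=1$. The two-body amplitude is $\Delta^n\mathcal A^0/n!$, so $F_a=\eta_1^2\cdots\eta_n^2/(n!)^2$. This is Eq. (6).

## References

[1] M. Gustafsson, T. Hambye and T. Scarnà, arXiv:1303.4423.

[2] C. El Aisati, T. Hambye and T. Scarnà, arXiv:1403.1280.

[3] C. El Aisati, M. Gustafsson, T. Hambye and T. Scarnà, arXiv:1510.05008.

[4] E. Del Nobile, M. Nardecchia and P. Panci, arXiv:1512.05353.

[5] I. Low and J. Lykken, arXiv:1512.09089.

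[6] C. Arina, A. Cheek, K. Mimasu and L. Pagani, arXiv:2005.12789.

[7] C. H. Llewellyn Smith and A. Pais, Phys. Rev. D **6**, 2625 (1972); H. J. Lipkin and M. Peshkin, Phys. Rev. Lett. **28**, 862 (1972).

[8] E. E. Jenkins, A. V. Manohar and M. Trott, arXiv:1305.0017.

[9] J. Fröhlich, G. Morchio and F. Strocchi, Nucl. Phys. B **190**, 553 (1981).

[10] R. Kleiss, W. J. Stirling and S. D. Ellis, Comput. Phys. Commun. **40**, 359 (1986).
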